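# Complex structures on rational blowdowns of up to sixteen sections of E(4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Lee proved that rationally blowing down k of the nine standard sections of E(4) gives a complex surface for 2 ≤ k ≤ 9. We show that for every 2 ≤ k ≤ 16 there are k disjoint holomorphic sections of E(4) whose rational blowdown is a simply connected complex surface. The main tool is a smoothing criterion that allows a nonzero obstruction space.

## 1. Introduction

A *configuration* (S,C) is a relatively minimal elliptic surface f: S → ℙ¹ with χ(𝒪_S) = 4, together with a union C = C₁+…+C_k of pairwise disjoint sections. Then S is diffeomorphic to E(4), K_S = 2F for a fibre F, and C_j² = −4. Let W(S,C) be the rational blowdown of C. Let X(S,C) be the surface obtained by contracting C; it has k singular points of type ¼(1,1).

**Previous results.** Gompf [G] considered the nine sections coming from a pencil of cubics and asked which of their rational blowdowns are complex. The case k = 1 violates Noether's inequality. Rasdeaconu and Suvaina [RS] treated k = 8, and Lee and Park [LP2] treated k = 2. Lee [L] settled all 2 ≤ k ≤ 9 using bidouble covers of the plane. Lee and Polizzi [LPo] revisited the range 2 ≤ k ≤ 8, and the case k = 2 belongs to the classification in [MNU]. I know of no earlier result for k ≥ 10. That range cannot be reached by pulling back sections from a rational elliptic surface, which has at most nine disjoint sections.

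**Theorem A.** *For every 2 ≤ k ≤ 16 there is a configuration (S,C) of k sections such that W(S,C) is simply connected and X(S,C) has a ℚ-Gorenstein smoothing.*

*Consequently W(S,C) is diffeomorphic to a minimal complex surface of general type with p_g = 3 and K² = k. This surface is homeomorphic to $7\mathbb{CP}^2\#(39-k)\overline{\mathbb{CP}}{}^2$, and its canonical map is a morphism of degree k onto ℙ².*

The second result applies to arbitrary configurations. Write Ω_f for the sheaf of relative Kähler differentials.

**Theorem B.** *Let (S,C) be a configuration. Let T be a finite group of fibrewise translations of S, possibly trivial, which permutes the C_j with at least two orbits. If*
$$H^0\big(S,\Omega_f(C)\otimes K_S\big)^T=0,$$
*then X(S,C) has a ℚ-Gorenstein smoothing.*

Every configuration has k ≤ 23. Indeed K_X is nef, so the orbifold Miyaoka inequality [M] gives k = K_X² ≤ 3e_orb(X) = 3(48 − 7k/4). I do not decide whether configurations with 17 ≤ k ≤ 23 exist.

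Elliptic K3 surfaces with sixteen disjoint sections are classical. However, any twelve disjoint (−2)-curves on a K3 surface contain a nonempty set whose sum is divisible by 2. So base change from a K3 surface never gives a simply connected blowdown for k ≥ 12. We instead glue two K3 surfaces along a singular fibre, with a twist that destroys these divisibilities. Section 4 proves Theorem A for k ≠ 15, and Section 5 treats k = 15.

## 2. The smoothing criterion

Deformations are proper analytic families over small bases. The ℚ-Gorenstein deformation space of ¼(1,1) is the t-line, with family {z₀z₂ − z₁² = t}/±1 [KSB]. Its Milnor fibre is the rational ball used in the blowdown, namely the disc cotangent bundle of ℝP².

**Lemma 1.** *If X = X(S,C) has a ℚ-Gorenstein smoothing, its general fibre is diffeomorphic to W(S,C). It is a minimal surface of general type with p_g = 3, q = 0, K² = k and base point free canonical system. In particular k ≥ 2.*

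*Proof.* The first assertion follows from the description of the Milnor fibre. The class K_X pulls back to 2F + ½C, which is nef of square k. A large even multiple of K_X is therefore free and has no higher cohomology, so it remains free on nearby fibres. Quotient singularities are rational, so these fibres have q = 0 and p_g = 3. Noether's inequality gives k ≥ 2.

Since H¹(ω_X) = 0, the canonical sections of X extend to the family. On X they vanish simultaneously only at the singular points. On the index-one cover of such a point they are the coordinates z₀, z₁, z₂ of the cone z₀z₂ = z₁². Their extensions are odd functions of z with independent linear parts. They vanish simultaneously only on z = 0, which misses the smooth fibres. ∎

**Lemma 2.** *Let X → X′ be a finite map of normal surfaces, étale outside a finite set R ⊂ X′. A one-parameter deformation of X′ that is locally trivial at R lifts to a deformation of X. The lift is locally trivial above R and étale over the given family elsewhere.*

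*Proof.* Near R, extend the cover as a product. Over the compact complement of small neighbourhoods of R, the étale cover extends uniquely to a neighbourhood in the total space. The two extensions agree on the overlap. ∎

**Proof of Theorem B.** The group T acts freely near C. It preserves every holomorphic 2-form, and |K_S| is free, so all point stabilizers lie in SL₂. Hence X′ = X(S,C)/T has m ≥ 2 points of type ¼(1,1), and its other singularities are Du Val. The minimal resolution S′ of S/T, with the images of the C_j, is a configuration of m sections.

We first bound the obstruction space, using logarithmic forms as in [LP1]. By duality and reflexivity,
$$H^2(X',\mathcal T_{X'})^*=H^0(S\setminus C,\Omega^1_S\otimes K_S)^T .$$
On a local chart ℂ²/μ₄, such a section is (g dx + h dy) ⊗ dx∧dy, and invariance forces g(0) = h(0) = 0. In the coordinates (x⁴, y/x) on S it therefore extends to a section of Ω¹_S(log C) ⊗ K_S. Now tensor the sequence
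$$0\to f^*\omega_{\mathbb P^1}\to\Omega^1_S(\log C)\to\Omega_f(C)\to0$$
with K_S. The first term becomes 𝒪_S, so the hypothesis gives h²(𝒯_{X′}) ≤ 1.

Consider the deformations of X′ that are ℚ-Gorenstein at the ¼(1,1) points and locally trivial elsewhere. Let t₁,…,t_m be the local smoothing parameters. The obstructions to globalizing local deformations lie in H²(𝒯_{X′}) (see [W]). So the semiuniversal base is cut out by a single, possibly zero, equation
$$G(s,t_1,\dots,t_m)=0\quad\text{in }(\mathbb C^h\times\mathbb C^m,0).$$

No t_i-axis lies in this germ. Otherwise we could resolve all the other singularities simultaneously along that axis. This would give a ℚ-Gorenstein smoothing of S′ with just one section contracted, contradicting Lemma 1.

Since m ≥ 2, each hyperplane t_j = 0 contains such an axis. Thus G is divisible by no t_j, and the hypersurface G = 0 is not contained in t₁⋯t_m = 0. Choose an arc in it, through the origin, on which no t_j vanishes identically. Lemma 2 gives the required smoothing. ∎

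## 3. Fundamental groups

Let N be a union of disjoint smooth rational curves on a simply connected surface Y. Let π(Y,N) be the quotient of π₁(Y∖N) obtained by killing the squares of the meridians. For a configuration, van Kampen's theorem gives
$$\pi_1\big(W(S,C)\big)=\pi(S,C),$$
because π₁(L(4,1)) = ℤ/4 maps onto the fundamental group ℤ/2 of the rational ball.

A set of components of N is *even* if its sum is divisible by 2 in Pic Y. Even sets correspond bijectively to homomorphisms π(Y,N) → ℤ/2. An even set has even intersection number with every curve.

We use the following facts about disjoint (−2)-curves on a K3 surface Y. The first two are due to Nikulin [N].

- **(N1)** A nonempty even set has 8 or 16 elements.
- **(N2)** Sixteen disjoint curves are the exceptional curves of a Kummer surface. They form an even set, their orthogonal complement in H²(Y,ℤ) is U(2)³, and π(Y,N) = ℤ⁴ ⋊ ℤ/2.
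- **(N3)** For fifteen disjoint curves, π(Y,N) = (ℤ/2)⁴.

Here is the standard proof of (N3). The curves span an isotropic subspace of H²(Y,𝔽₂), so the even sets form a space of dimension r ≥ 15 − 11 = 4. By (N1) and averaging, their union has 16 − 2^{4−r} elements. Hence r = 4 and the union consists of all fifteen curves. The associated (ℤ/2)⁴-cover of the nodal surface is smooth, with trivial canonical bundle and Euler number 16(24−30) + 15·8 = 24. It is a K3 surface, hence simply connected.

**Lemma 3.** *Let Y be an elliptic K3 surface with a union N of k disjoint sections. Let F₀ be a fibre all of whose components meet N, and let Y° be the part of Y over the complement of a small disc around the image of F₀. Suppose that (Y°, N∩Y°) is fibrewise diffeomorphic to the part of a configuration (S,C) over a disc. Then π(Y,N) surjects onto π(S,C), taking meridians to meridians.*

*Proof.* The kernel of π(Y°,N) → π(Y,N) is normally generated by the meridians of the components of F₀. If a component meets N_j, its meridian is the (±2)-nd power of a meridian of N_j, because N_j² = −2. So this map is an isomorphism.

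The base of S is simply connected and every fibre has a reduced component. Hence π₁(S∖C) is generated by the group of a smooth punctured fibre [No, Lemma 1.5]. Such a fibre lies in Y°. ∎

## 4. The cases k ≠ 15

### 4.1. A K3 surface with sixteen disjoint sections

Put ζ = e^{πi/4}. On ℙ¹×ℙ¹ consider the Edwards pencil
$$x^2+y^2=\mu\,(1+x^2y^2).$$
It has eight base points, given by x⁴ = 1, y = ±ix. Its singular members have type I₂ for μ = 0, ∞ and type I₄ for μ = ±1. It is preserved by
$$\gamma(x,y)=(y,-x),\qquad \beta(x,y)=(1/x,1/y),\qquad \alpha=\gamma^2 .$$
The group Γ = ⟨γ,β⟩ ≅ ℤ/4×ℤ/2 acts freely away from the twelve nodes of the singular members. So it acts by translations.

The line ℓ = {(s,ζ) : s ∈ ℙ¹} misses the base points and the nodes. It is a double cover of the μ-line, branched over the smooth fibres μ = ±i. Blow up the base points and make this base change. The result is a smooth elliptic K3 surface f: Y → ℓ, with singular fibres over s⁸ = 1.

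The surface Y has sixteen disjoint sections A_n, B_n, for n ∈ ℤ/8:
$$A_{2j}=\gamma^j(1,i),\qquad A_{2j-1}=\gamma^j(s,\zeta),\qquad B_n=\beta A_n .$$
Let N be their sum. The element γ shifts indices by 2. The components of the four I₄ fibres meet the following sets of sections, where n runs over the even residues:

| fibre | sections meeting one component |
|---|---|
| s = 1 | A_n, B_n, A_{n−1}, B_{n−1} |
| s = −1 | A_n, B_n, A_{n+3}, B_{n+3} |
| s = i | A_n, B_{n+4}, A_{n+5}, B_{n+1} |
| s = −i | A_n, B_{n+4}, A_{n+1}, B_{n+5} |

To check the table, inspect the component x = 1 in the first two rows and x = i in the last two, and then apply γ.

The fibre F₀ over s₀ = ζ⁻¹ is Θ ∪ Θ′, where Θ = {y = ix} and Θ′ = {y = −ix}. Its nodes are at x = 0, ∞. The section A_n meets Θ at x = ζⁿ, and B_n meets Θ′ at x = ζ⁻ⁿ.

Define an automorphism ρ of F₀ as the identity on Θ and as x ↦ ζ⁻¹x on Θ′. It commutes with α, fixes the points A_n, and takes B_n to B_{n+1}. This is our twist.

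### 4.2. Relative differentials on Y

Put V = H⁰(Y, Ω_f(N) ⊗ f\*𝒪(1)). An element φ ∈ V has residues a_n(s) and b_n(s) along A_n and B_n. These are polynomials of degree at most one, with two properties.

- **(R1)** They determine φ. Indeed Ω_f is ω_f = f\*𝒪(2) times the ideal of the nodes of the fibres. So an element without residues is a section of 𝒪_ℓ(3) vanishing at eight points.
- **(R2)** The residues along the sections meeting one component of the fibre over s sum to zero at s. This is the residue theorem on that component.

Let M ⊂ $\overline{\mathcal M}_{1,16}$ be the open locus of smooth curves and cycles of rational curves. These pointed curves have no nontrivial automorphisms, so M is a smooth variety with a universal family. Its cotangent space at (E,Σ) is H⁰(E, Ω_E ⊗ ω_E(Σ)).

**Lemma 4.** *If φ ∈ V and α\*φ = φ, then β\*φ = −φ.*

*Proof.* It suffices to show that an element φ fixed by α and β is zero. Its residues satisfy a_n = b_n = a_{n+4}. For even n, the table and (R2) show that a_n + a_{n−1} vanishes at ±1 and that a_n + a_{n+1} vanishes at ±i. Thus a_n = (−1)ⁿa₀ for all n. By (R1), φ is Γ-invariant.

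Let U ⊂ ℙ¹×ℙ¹ be the complement of the base points and nodes. Define Φ: U → M by sending p to the member of the pencil through p, marked by the Γ-orbits of (1,i) and p. Then V = H⁰(ℓ, Φ\*Ω_M|_ℓ(−1)).

At a general point of ℓ the map dΦ is injective, since the pencil is not isotrivial. Its image lies in the Γ-invariant part of the tangent space. That part has dimension two, the number of orbits of marked points. So the transpose of dΦ is injective on invariant covectors at such a point. But it sends φ to a section of
$$\Omega_U|_\ell(-1)=\mathcal O(-3)\oplus\mathcal O(-1),$$
which must be zero. Hence φ = 0. ∎

### 4.3. The twisted gluing

Glue two copies Y₁, Y₂ of Y along F₀ by ρ. We obtain a family f: S₀ → D₀ of stable 16-pointed curves over two lines meeting at a point. The section A_n of Y₁ continues as A_n on Y₂, and B_n continues as B_{n+1}. We label the glued sections by their names on Y₁, and call their sum C⁰. The involution α acts on S₀.

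Since ω_{S₀} restricts to 𝒪(F₀) on each Y_j, we may identify
$$V_0:=H^0\big(S_0,\Omega_f(C^0)\otimes\omega_{S_0}\big)=\{(\phi_1,\phi_2)\in V^2:\ \phi_1|_{F_0}=\rho^*(\phi_2|_{F_0})\}.$$

**Proposition 5.**

1. *V₀ has no nonzero α-invariant element.*
2. *An element of V₀ with no residues along the three glued sections A₀, A₁, B₀ is zero.*

*Proof of (1).* Let (φ₁,φ₂) be invariant and put ψ = φ₁|F₀. By Lemma 4, both β and ρ⁻¹βρ multiply ψ by −1. Hence ψ is invariant under κ = βρ⁻¹βρ, which is x ↦ ζ⁻¹x on both components of F₀.

On each component the eight residues of ψ are therefore equal, and so they vanish by (R2). Thus φ₁ and φ₂ have all residues zero at s₀, and ψ is a torsion section of Ω_{F₀}. At a node with branch coordinates z, z′, the torsion is generated by z dz′. The map κ multiplies this generator by ζ^{±2} ≠ 1. Hence ψ = 0.

It remains to show that an element φ ∈ V with φ|F₀ = 0 is zero. Such an element comes from H⁰(Y,Ω_f(N)), so its residues are (s−s₀) times constants a_n, b_n. In the present situation a_{n+4} = a_n and b_n = −a_n.

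We use the sequence 0 → f\*ω_ℓ → Ω¹_Y(log N) → Ω_f(N) → 0. The group H¹(Y,f\*ω_ℓ) is one-dimensional and maps to the class of F in H¹(Ω¹_Y(log N)). The classes of F and of the sixteen sections are linearly independent: the sections span a negative definite space, whereas F² = 0. So this map is injective, and H⁰(Ω¹_Y(log N)) = 0. Hence H⁰(Y,Ω_f(N)) = 0, and φ₁ = φ₂ = 0.

*Proof of (2).* By (1), α acts on V₀ as −1. So consider first any φ ∈ V with a_{n+4}(s) = −a_n(s) and b_{n+4}(s) = −b_n(s). Put p_n = a_n + b_n and m_n = a_n − b_n. For even n, the table says that
$$p_n+p_{n-1},\qquad p_n-p_{n-1},\qquad m_n-m_{n+1},\qquad m_n+m_{n+1}\tag{1}$$
vanish at s = 1, −1, i, −i respectively.

For a polynomial g of degree at most one, write g also for the value g(s₀), and put ĝ = i·g(−s₀). If g vanishes at s₀e^{iθ}, then ĝ = cot(θ/2)·g. For the four polynomials in (1), these factors are
$$1+\sqrt2,\qquad 1-\sqrt2,\qquad \sqrt2-1,\qquad -1-\sqrt2 .$$
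Writing e = (−1)ⁿ, we obtain for every n
$$\hat p_n=p_n+\sqrt2\,p_{n-e},\qquad \hat m_n=-m_n-\sqrt2\,m_{n+e}.$$
With c_n = b_{n−1} + √2 b_n + b_{n+1}, this gives
$$\sqrt2\,\hat a_n=c_n+(-1)^n(a_{n-1}-a_{n+1}),\tag{2}$$
$$\sqrt2\,\hat b_n=a_{n-1}+\sqrt2\,a_n+a_{n+1}+(-1)^n(b_{n-1}-b_{n+1}).\tag{3}$$

Now take (φ₁,φ₂) as in the statement, and let a_n, b_n be the values at s₀ for φ₁. The values for φ₂ are a_n and b_{n−1}. So (2) holds for φ₂ with c_{n−1} in place of c_n.

The vanishing along A₀ and A₁ on both copies of Y gives
$$a_0=a_1=0,\qquad c_{-1}=c_0=-a_{-1},\qquad c_0=c_1=-a_2 .$$
Since b₋₂ = −b₂, we also have c₋₁ + c₁ = √2 c₀. Thus c₋₁ = c₀ = c₁ = 0, and all a_n vanish.

The vanishing along B₀, together with (3), gives b₀ = 0 and b₋₁ = b₁. Then c₀ = c₁ = 0 forces all b_n to vanish. By (2) and (3), all residues of φ₁ and φ₂ also vanish at −s₀, so they vanish identically. Now apply (R1). ∎

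### 4.4. Smoothing

Let M^α ⊂ M be the fixed locus of the relabelling n ↦ n+4. It is smooth, and S₀ defines a map g: D₀ → M^α. By Serre duality, H¹(D₀, g\*𝒯_{M^α}) is dual to V₀^α, which is zero.

So g extends to the standard smoothing 𝒟 → Δ of D₀, given near the node by uv = ε [K, II.1.7]. Pull back the universal curve to obtain 𝒮 → 𝒟 → Δ, with sixteen disjoint sections.

Near a node of F₀, the threefold 𝒮 has equation zz′ = h(u,v). Both partial derivatives of h at the origin are nonzero, because Y₁ and Y₂ are smooth. So 𝒮 is smooth, and h has only simple zeros on uv = ε for small ε ≠ 0.

Therefore the fibre S over a small ε ≠ 0 is a smooth, relatively minimal elliptic surface. Its Hodge bundle has degree 2+2 = 4. We obtain a configuration (S,C) of sixteen sections, on which α acts as a translation.

For a set I of sections, let 𝒞_I ⊂ 𝒮 and C_I ⊂ S be the corresponding divisors. The sheaf Ω_{𝒮/𝒟}(𝒞_I) ⊗ ω_{𝒮/Δ} is flat over Δ. By semicontinuity and Proposition 5, the hypothesis of Theorem B holds for (S,C_I) in two cases:

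- T = ⟨α⟩, and I is a union of at least two α-orbits;
- T = 1, and I has at least two elements and avoids A₀, A₁, B₀.

Thus X(S,C_I) has a ℚ-Gorenstein smoothing for suitable I of every size 2,…,14 and 16.

### 4.5. Simple connectivity

Each π(S,C_I) is a quotient of π(S,C), so it suffices to prove π(S,C) = 1. By Lemma 3 and (N2), this group is solvable and generated by involutions. If it is nontrivial, it has a quotient ℤ/2. So we must show that (S,C) has no nonempty even set.

Suppose that I is even on S. Since S is simply connected, H²(𝒮∖S₀,𝔽₂) injects into H²(S,𝔽₂). So the class of 𝒞_I in H²(𝒮,𝔽₂) is a multiple of [Y₁] = [Y₂]. Intersecting with one of the sixteen sections of Y₁ shows that the multiple is zero. Hence
$$\mathcal O_{\mathcal S}(\mathcal C_I)\text{ has a square root.}\tag{4}$$
In particular, I is even on both Y₁ and Y₂.

Now let a_n, b_n ∈ 𝔽₂ record whether A_n, B_n belong to I. Put d_n = a_n + b_n and e_n = a_n + b_{n−1}. The first two rows of the table, applied on Y₁, show that d has period 4, with d₀ = d₃ and d₁ = d₂. Applied on Y₂, they show the same for e.

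Since b_n + b_{n−1} = d_n + e_n, the sequences b and a have period 4. The third row of the table now shows that d and e are constant. Therefore I lies in the 𝔽₂-span of
$$A=\{A_n\},\qquad B=\{B_n\},\qquad E=\{A_n,B_n: n\text{ even}\}.$$

On Y we have the following.

- A+B is even, by (N2).
- E is even, since its sum is the pullback of 𝒪(2,2) minus 2F.
- A is not even. Otherwise Θ + ½ΣA_n would be an integral class of square 2 orthogonal to all sixteen sections. But every square in U(2)³ is divisible by 4.

On passing from Y₁ to Y₂, the sets A and B are preserved, while E becomes E+B. So the only nonempty set that is even on both copies is A+B.

Suppose finally that I = A+B, and let θ be the unique square root of 𝒪_Y(N). By (4), ρ\*(θ|F₀) ≅ θ|F₀. This bundle has bidegree (4,4). Line bundles of a fixed bidegree on F₀ are classified by
$$\mathcal O\Big(\sum n_jp_j+\sum n'_jp'_j\Big)\longmapsto\prod x(p_j)^{n_j}\Big/\prod x(p'_j)^{n'_j}\in\mathbb C^*,$$
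where p_j ∈ Θ and p′_j ∈ Θ′ are smooth points of F₀. In bidegree (4,4), the map ρ\* multiplies this invariant by ζ⁴ = −1. This is a contradiction, so π(S,C) = 1.

## 5. The case k = 15

### 5.1. Fifteen disjoint sections

On ℙ¹×ℙ¹, with coordinates (u,v), take the forms
$$a=5(u^2-v^2),\qquad b=-5(u-v)(u^5-1)(v^5-1)$$
of bidegrees (2,2) and (6,6). Consider the family of plane cubics
$$x_1+x_2+x_3=a\,x_0,\qquad x_1x_2x_3=b\,x_0^3 .\tag{5}$$
Its Hodge bundle is 𝒪(2,2). Take the flex x₀ = x₁ = 0 as origin. The three points with x₀ = 0 form a group T ≅ ℤ/3, which acts by cyclic permutation of x₁, x₂, x₃. Negation exchanges x₂ and x₃.

The singular fibres lie over b(a³−27b) = 0. Over a smooth curve on which b and a³−27b each have only simple zeros, the total space is smooth.

Put
$$\xi=e^{2\pi i/5},\quad u_j=u-\xi^j,\quad v_j=v-\xi^j,\quad w=u-v,\quad p=\xi-\xi^4,\quad q=\xi^2-\xi^3 .$$
With τ = (1+√5)/2 we have p = τq and q² = −√5/τ. Hence (2p−q)³ = −25(p−q). Direct expansion gives
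$$u_1u_3v_2v_4-u_2u_4v_1v_3=w\big[(p-q)(uv+1)+p(u+v)\big].$$
Set c = 5/(2p−q). These identities show that
$$Q_0=c\,\big(-(p-q)\,w\,u_0v_0,\ \ u_1u_3v_2v_4,\ \ -u_2u_4v_1v_3\big)$$
is a section of (5), written with x₀ = 1. Its conjugate under ξ ↦ ξ² is the section
$$Q'_0=c'\big(-(p+q)\,w\,u_0v_0,\ \ u_1u_2v_3v_4,\ \ -u_3u_4v_1v_2\big).$$
The conjugate of Q′₀ is the negative of Q₀ in the group law. Define further sections Q_j(u,v) = ξ^{2j}Q₀(ξ^{−j}u, ξ^{−j}v), and define Q′_j in the same way.

We claim that Q₁ + Q₄ + Q′₀ = 0, that is, these three points are collinear. After removing common factors from rows and columns, their determinant is
$$\det\begin{pmatrix}\xi u_1v_1&u_4v_0&u_0v_4\\ \xi^4u_4v_4&u_0v_1&u_1v_0\\ \tau^3u_0v_0&u_1v_4&u_4v_1\end{pmatrix}=u_0u_1u_4\,h(v)-v_0v_1v_4\,h(u),$$
where h(u) = ξu₁³ + ξ⁴u₄³ + τ³u₀³. Since ξ²u₁ + ξ³u₄ + τu₀ = 0, we have h(u) = 3τu₀u₁u₄. So the determinant vanishes, which proves the claim.

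By symmetry, Q_{j+1} + Q_{j−1} = −Q′_j for all j. The conjugate of the claim reads Q′₂ + Q′₃ = Q₀, and hence ΣQ_j = 0. So there are sections P_j, for j ∈ ℤ/5, with
$$P_0=0,\qquad P_{j+1}-P_{j-1}=Q_j,\qquad P_{j+2}-P_{j-2}=-Q'_j .\tag{6}$$
All the differences in (6) have x₀ = 1 everywhere, so they miss T. The fifteen sections P_j + t, with t ∈ T, are therefore pairwise disjoint on each of the smooth surfaces above.

On the line v = 0 we have b = 5u(u⁵−1) and a³−27b = 5u(27−2u⁵). Both have simple zeros, so (5) defines a K3 surface Y with fifteen disjoint sections. The same holds on u = 0. Near (0,0), both b and a³−27b are units times w.

Hence, over D = {uv = ε} with ε ≠ 0 small, (5) defines a configuration (S,C) of fifteen sections.

### 5.2. Simple connectivity

Apply Lemma 3 to Y and its fibre over u = 0. By (N3), π(S,C) is a quotient of (ℤ/2)⁴. By (N1), any nonempty even set I on S has eight elements.

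Over a zero of b, the fibre consists of the three lines x_l = 0, with x₁ = 0 as the identity component. Fix j, and choose three such fibres: one over w = 0, one over u = ξ^j, and one over v = ξ^j. For i ≠ j, the formulas (6) show that P_i − P_j meets the identity component in the first fibre. In the other two it meets opposite non-identity components.

For t ∈ T, let Λ be the sum of the three components met by P_j + t in these fibres. Then:

- Λ meets each section P_i + t′ with i ≠ j once;
- Λ meets P_j + t three times;
- Λ misses the other two translates of P_j.

Since C_I·Λ is even, whether P_j + t belongs to I does not depend on t. So 3 divides |I| = 8, a contradiction. Hence π(S,C) = 1.

### 5.3. Smoothing

We use double covers of a nodal K3 surface, in the manner of Todorov [T].

Put x = x₁x₂ + x₂x₃ + x₃x₁ and y = (x₁−x₂)(x₂−x₃)(x₃−x₁). The quotient S/T is the Weierstrass surface
$$y^2=-4x^3+a^2x^2+18ab\,x-4a^3b-27b^2 .$$
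Its coefficients are symmetric in u and v. So S/T is the pullback, under u+v: D → ℙ¹, of an elliptic K3 surface f: Z → ℙ¹ with Du Val singularities.

The two branch fibres F_± correspond to u = v = r, where r = ±√ε. They are the cuspidal curves y² = −4x³. The surface Z is smooth along them, because b² vanishes simply on the base of Z.

The involution (u,v; x₁,x₂,x₃) ↦ (v,u; −x₁,−x₃,−x₂) preserves x, y, the origin and every Q_j. So the P_j descend to five disjoint sections N_j of Z. Let N be their sum.

The function z = x/y is an additive coordinate on the smooth locus of F_±, with the cusp at z = ∞. Over u = v = r we have
$$Q_j=(0,m,-m),\qquad m=c\,\xi^{-2j}\,\frac{r^5-1}{r-\xi^j}.$$
Its image has z = −1/(2m), a fixed nonzero multiple of rξ^{2j} − ξ^{−2j}. By (6), the section N_j meets F_± at
$$z_j^\pm=k_\pm+l_\pm\big(\pm\sqrt\varepsilon\,\xi^{2j}+\xi^{-2j}\big),\qquad l_\pm\ne0 .\tag{7}$$

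Let H = ω_f(N) = 𝒪_Z(2F+N). A section η of H has constant residues t_j along the N_j, and Σt_j = 0. Every such residue vector occurs, because h¹(Z,2F) = 1. The restriction of η to F_± has the form
$$\Big(c_\pm+\sum_j\frac{t_j}{z-z_j^\pm}\Big)dz=\Big(c_\pm+\Big(\sum_jt_jz_j^\pm\Big)z^{-2}+O(z^{-3})\Big)dz .$$

Let η₀ ∈ H⁰(2F) ⊂ H⁰(H) be the section defining F₊ + F₋. The Tjurina algebra of each cusp has basis 1, z⁻². Varying η near η₀ gives a map to the product of the miniversal deformation spaces of the two cusps. Its differential is
$$\eta\longmapsto\Big(c_+,\ c_-,\ \sum t_jz_j^+,\ \sum t_jz_j^-\Big).$$

This differential is surjective. Indeed H⁰(2F) supplies arbitrary c_±, and by (7) the vectors 1, z⁺, z⁻ are linearly independent. Also by (7), its kernel contains a section η₁ with residues t_j = ξ^j, all of which are nonzero. So there is an arc η_t = η₀ + tη₁ + … along which both cusps deform trivially.

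Contract the N_j to nodes, obtaining a surface Z̄. Let L be the reflexive sheaf on Z̄ associated with a fibre. Its reflexive square is invertible and pulls back to H. The section η_t therefore defines a double cover
$$X'_t=\operatorname{Spec}\big(\mathcal O_{\bar Z}\oplus L^{[-1]}\big),\qquad X'_0=X(S,C)/T .$$

Near a node, write Z̄ = ℂ²/±1, with coordinates y₁, y₂ defining F₊ and F₋. The family is then
$$\{y_3^2=y_1y_2+t\,g\}/\pm1,$$
where g is an even function of (y₁,y₂). It is a unit because t_j ≠ 0. This is a ℚ-Gorenstein smoothing of ¼(1,1).

The family is locally trivial at all other points. Over the cusps this holds by the choice of η_t. Over the other singular points of Z̄ it holds because the cover is étale there. Lemma 2 now gives a ℚ-Gorenstein smoothing of X(S,C).

## 6. End of the proof of Theorem A

Sections 4 and 5 give, for each 2 ≤ k ≤ 16, a smoothable configuration of k sections with π₁(W(S,C)) = 1. Lemma 1 gives the complex structure and its invariants. It also shows that the canonical map is a morphism to ℙ² of degree K² = k.

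The blowdown has b₂⁺ = 7 and b₂⁻ = 39−k. It is not spin, because it contains an ℝP² with odd mod 2 self-intersection. Freedman's theorem gives the stated homeomorphism type. ∎
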